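\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finite Accretion Disks around Kerr--Bertotti--Robinson Black Holes:\\ Shear Reversal, Exact Flux and a Linear Efficiency Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Novikov--Thorne disk problem exactly for two families of rotating black holes (BHs) in a Bertotti--Robinson magnetic field $B$: the original Kerr--Bertotti--Robinson solution and its recently found uncharged counterpart. The results hold for every subextremal spin and both senses of rotation. We prove that equatorial timelike circular geodesics exist precisely below a critical field, that they form one band with a unique innermost stable circular orbit (ISCO), and that all of them are vertically stable. The Keplerian shear reverses at a unique radius $r_*$, which bounds any steady disk. In the original family $r_*=\sqrt3/B$ for every spin. We obtain the energy flux as a finite sum of logarithms. Since the spacetime is not asymptotically flat, we replace $1-E_{\rm ISCO}$ by an efficiency $\eta$ that does not depend on the choice of time coordinate. It is positive whenever a disk exists and tends to zero at the critical field. For the original family we give $\eta$ in closed form and prove that it decreases strictly with $B$. In both families the weak-field shift is linear, $\eta=\eta_{\rm Kerr}-\sqrt3\,(1-\eta_{\rm Kerr})BM+O((BM)^{3/2})$. For a non-rotating BH with $BM\simeq0.01$, the loss of efficiency is about $20\%$, compared with the $0.9\%$ given by the quadratic law proposed earlier.
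\end{abstract}

\maketitle

\section{Introduction}

Radiation from accretion disks is one of the main probes of the spacetime near a black hole (BH). In the thin-disk model \cite{SS,NT,PT}, matter drifts inward through circular geodesics down to the innermost stable circular orbit (ISCO). The emitted flux then follows from the conservation laws, and the efficiency is $1-E_{\rm ISCO}$. The last statement uses asymptotic flatness twice. The disk must reach radii where the specific energy tends to unity, and the time coordinate must be normalized there. Both assumptions need to be reconsidered when a magnetic field is part of the geometry.

An exact setting for this question is the Kerr--Bertotti--Robinson (KBR) solution of Podolsk\'y and Ovcharenko \cite{PO}. This BH was later recognized to carry an electric charge when it rotates, and an uncharged solution was identified \cite{OP,KOP}. We call the two families KBR$_s$ and KBR$_0$. They share the non-rotating limit, the Schwarzschild--Bertotti--Robinson (SBR) BH. In these spacetimes $r=\infty$ is a regular surface and not an asymptotic region \cite{Zhou,Ov}.

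Circular motion in these backgrounds has received much attention. The SBR ISCO was found in Ref.~\cite{PO}. Circular SBR orbits disappear above a critical field \cite{Kutlu}, whose value is known (see, e.g., Ref.~\cite{Scalar}). For KBR$_s$, weak-field corrections were derived in Ref.~\cite{WangX}. Wang \cite{WangT} obtained the ISCO radius, energy and angular momentum exactly, and noticed that the radius has the Kerr form when written in terms of the horizon radii. Existence domains were computed numerically in Ref.~\cite{Chen}. Azhar \emph{et al.}~\cite{Azhar} found numerically, for one spin, that the stable branch ends at an outer light ring and is vertically stable. Disks and tori have been imaged by ray tracing \cite{Zhang,Wan,Yan}.

The starting point of this work is the study of the SBR disk by Sharipov, Sheoran and Shaymatov \cite{SSS}. They evaluated the flux numerically and expanded $1-E_{\rm ISCO}$ to second order in $B$, finding a drop of about $91\%$ when the product of field and mass is $0.1$. We show below that the unexpanded quantity is negative at that field, although a radiating disk still exists. It therefore cannot serve as the efficiency. Related issues are known in other spacetimes. Stuchl\'{\i}k and Slan\'y \cite{StS} measured the Kerr--de Sitter efficiency between two marginally stable orbits, and Faraji and Tang \cite{FT} used the flux to bound disks in distorted static geometries.

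Here we give an exact treatment of the disk for both rotating families. Its basis is a convexity property of the orbital frequency, from which the extent of the disk, its radial stability and the positivity of its efficiency all follow. To our knowledge, the general stability proof, the shear-reversal radius, the closed-form flux and the efficiency formulas are new for these spacetimes.

The paper is organized as follows. Section~\ref{sec:metric} introduces the metrics and parametrizes their circular geodesics. Section~\ref{sec:disk} treats the extent of the disk (\ref{sec:extent}), its vertical stability and the critical field (\ref{sec:vertical}), the flux (\ref{sec:flux}) and the efficiency (\ref{sec:eff}). We conclude in Sec.~\ref{sec:end}. We use $G=c=1$ and, as in Ref.~\cite{SSS}, treat the disk as neutral test matter.

\section{Spacetime metric and circular geodesics}\label{sec:metric}

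Both families have the line element
\begin{equation}
ds^2=\frac1{\Omega^2}\Big[-\frac{I\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2dr^2}{I\Delta}+\frac{\rho^2d\theta^2}{P}
+\frac{P\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2\Big],
\end{equation}
where $\phi$ has period $2\pi C$ and
\begin{equation}
\rho^2=r^2+a^2\cos^2\theta,\quad \Omega^2=I-B^2\Delta\cos^2\theta,\quad P=P_0+P_1\cos^2\theta,\quad \Delta=A(r^2-2Mr+\alpha^2).
\end{equation}
Here $\alpha=a/\sqrt A$. We assume $B,A,M>0$ and $\mu^2\equiv M^2-\alpha^2>0$, and we work outside the horizon $r_+=M+\mu$.

For KBR$_s$ \cite{PO}, with mass parameter $m$, $I_1=1-B^2a^2/2$ and $I_2=1-B^2a^2$,
\begin{equation}
I=1+B^2r^2,\quad A=1-\frac{B^2m^2I_2}{I_1^2},\quad M=\frac{mI_2}{AI_1},\quad P_0=1,\quad P_1=1-A-B^2a^2=B^2A^2\mu^2,
\end{equation}
and $C=1/(1+P_1)$. The SBR metric of Ref.~\cite{SSS} is the case $a=0$, for which $M=m/(1-\beta^2)$ with $\beta=Bm$.

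For KBR$_0$ we use Eqs.~(4.5) and (4.6) of Ref.~\cite{KOP}, without the tildes:
\begin{equation}
I=1+B^2\Delta,\qquad A=C=1,\qquad P_1=B^2\mu^2,\qquad P_0=1-P_1>0 .
\end{equation}
In this case $M$ and $Ma$ are the thermodynamic mass and angular momentum of Ref.~\cite{KOP}. The normalizations of $B$ in the two families agree to leading order. Whenever we vary $B$, we hold $M$ and $\alpha$ fixed.

A particle with specific energy $E$ and angular momentum $L$ obeys $g^{rr}p_r^2+g^{\theta\theta}p_\theta^2=q-1$, where
\begin{equation}\label{qfull}
q=\frac{\Omega^2}{\rho^2}\left[\frac{((r^2+a^2)E-aL)^2}{I\Delta}-\frac{(L-aE\sin^2\theta)^2}{P\sin^2\theta}\right].
\end{equation}
An equatorial circular orbit has $q=1$ and $\partial_rq=0$. It is stable when $q$ has a nondegenerate maximum there. Mixed $r\theta$ derivatives vanish by reflection symmetry.

We introduce
\begin{equation}
u=\frac1r,\quad \varepsilon=\frac E{\sqrt A},\quad x=\frac{L-aE}{\sqrt{P_0}},\quad c=\alpha\sqrt{P_0},\quad \delta=1-2Mu+\alpha^2u^2 .
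\end{equation}
On the equator Eq.~\eqref{qfull} becomes
\begin{equation}\label{q}
q=\frac{(\varepsilon-cxu^2)^2}{\delta}-jx^2,\qquad
j=\begin{cases}u^2+B^2&(\text{KBR}_s),\\ u^2+B^2\delta&(\text{KBR}_0).\end{cases}
\end{equation}
For KBR$_s$ this differs from the Kerr expression only by the term $-B^2x^2$, which is independent of $r$. This explains the Kerr form of the ISCO radius noticed in Ref.~\cite{WangT}.

The constants $\varepsilon$ and $x$ are conjugate to $T=\sqrt A(t-a\phi)$ and $\psi=\sqrt{P_0}\,\phi$, which we use only as a basis for the Killing vectors. With a dot for the proper-time derivative,
\begin{equation}
\dot T=\frac{\varepsilon-cxu^2}{\delta},\qquad \dot\psi=cu^2\dot T+jx ,
\end{equation}
and $\dot T>0$ for future-directed motion. We label orbits by $Y=x/\dot T$. The condition $q=1$ then gives
\begin{equation}\label{orb}
\omega\equiv\frac{\dot\psi}{\dot T}=cu^2+jY,\quad D\equiv\frac1{\dot T^2}=\delta-jY^2,\quad x=\frac Y{\sqrt D},\quad \varepsilon=\frac e{\sqrt D},\quad e\equiv\delta+cYu^2=D+Y\omega .
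\end{equation}
An orbit is timelike when $D>0$. The Keplerian frequency is $\Omega_K=d\phi/dt=\sqrt A\,\omega/(\sqrt{P_0}+a\sqrt A\,\omega)$, so $\Omega_K$ and $\omega$ increase and decrease together.

Differentiating Eq.~\eqref{q} at fixed $\varepsilon$ and $x$, we find
\begin{equation}\label{H}
\partial_uq=-\dot T^2H_u,\qquad H(u,Y)=\delta+2cYu^2+jY^2=n-2Nu+Zu^2 ,
\end{equation}
where $n=1+B^2Y^2$ and
\begin{equation}
\begin{aligned}
\text{KBR}_s:&\quad N=M,&&Z=(Y+\alpha)^2,\\
\text{KBR}_0:&\quad N=Mn,&&Z=G+\alpha^2n,\qquad G\equiv Y^2+2cY .
\end{aligned}
\end{equation}
Circular orbits therefore lie at
\begin{equation}\label{rY}
r=Z(Y)/N(Y).
\end{equation}
Equations~\eqref{orb} and \eqref{rY} describe all of them. The value $Y=0$ gives $r=\alpha^2/M<r_+$, and the reflection $(Y,a)\to(-Y,-a)$ is a symmetry. We may thus take $Y>0$, with $a>0$ for prograde and $a<0$ for retrograde motion.

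A prime will denote $d/dY$ along the family \eqref{rY}. Let $\Phi(Y)=H(u(Y),Y)=n-N^2/Z$. Since $H_u=0$ and $u'=-H_{uY}/(2Z)$,
\begin{equation}\label{Phi}
\omega=\tfrac12\Phi',\qquad D=\Phi-Y\Phi',\qquad \omega'=j-Zu'^2 .
\end{equation}

To test radial stability, we differentiate Eq.~\eqref{H} once more at fixed $\varepsilon$ and $x$. On a circular orbit, $Y=x\delta/(\varepsilon-cxu^2)$ has the derivative $Y(\delta_u+2cuY)/\delta=-Y^2H_{uY}/(2\delta)$. Hence
\begin{equation}\label{S}
\partial_u^2q=-\frac{2ZS}{\delta D},\qquad S\equiv\delta-Y^2Zu'^2=D+Y^2\omega' .
\end{equation}
The orbit is radially stable precisely when $S>0$. Equations~\eqref{Phi} and \eqref{S} give the three identities on which the rest of the paper is based:
\begin{equation}\label{key}
D'=-2Y\omega',\qquad S'=Y^2\omega'',\qquad e-Ye'=S .
\end{equation}

\section{Physical properties of the thin accretion disk}\label{sec:disk}

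\subsection{Keplerian Dynamics and Extent of the Disk}\label{sec:extent}

We first show that $\omega''>0$ on an interval of $Y$ that contains every timelike orbit.

For KBR$_s$, the orbits with $Y>0$ and $r\ge r_+$ have $Y=\sqrt{Mr}-\alpha$, and
\begin{equation}\label{omegas}
\omega=B^2Y+\frac{M^2}{(Y+\alpha)^3},\qquad \omega'=B^2-\frac3{r^2},\qquad \omega''=\frac{12M^2}{(Y+\alpha)^5}>0 .
\end{equation}
The function $D$ is negative at the horizon and tends to $-\infty$ as $Y\to\infty$.

For KBR$_0$ we have $D=\delta(1-B^2Y^2)-u^2Y^2$, so timelike orbits require $BY<1$. Equation~\eqref{rY} and $r\ge r_+$ give
\begin{equation}\label{Gbound}
\frac Gn=Mr-\alpha^2\ge\mu^2+M\mu\ge2\mu^2>0 ,
\end{equation}
and in particular $Y+2c>0$. For $\max(0,-2c)<Y\le1/B$,
\begin{equation}
r'=\frac{2h}{Mn^2},\qquad h\equiv Y+c(1-B^2Y^2)>0 .
\end{equation}
The values of $Y$ with $r\ge r_+$ and $BY\le1$ thus form an interval $[Y_h,1/B]$, possibly empty, with $r(Y_h)=r_+$. At both ends $D=-u^2Y^2<0$.

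We differentiate $\Phi=n-2Nu+Zu^2$ three times, using $N=Zu$ and the fact that $n$, $N$ and $Z$ are quadratic in $Y$. This gives
\begin{equation}
\Phi''=n''+Z''u^2-2N''u-2Zu'^2,\qquad \Phi'''=6u'\,(Z''u-N''+Z'u') ,
\end{equation}
where $u''$ has been eliminated through $N''=Z''u+2Z'u'+Zu''$. Inserting $u'=-2Mh/Z^2$ and $Z''u-N''=2M(1-2cB^2Y)/Z$, we obtain
\begin{equation}\label{convex}
\omega''=\frac{12M^2hp}{Z^4},\qquad p=hZ'-(1-2cB^2Y)Z .
\end{equation}
With $c^2=\alpha^2(1-B^2\mu^2)$, the polynomial $p$ can be arranged as
\begin{equation}
p=G+\alpha^2B^2(G-2\mu^2)+2c^2B^2Y^2+\alpha^2(1+2cB^2Y).
\end{equation}
By Eq.~\eqref{Gbound}, the first term is positive and the second is nonnegative. The last is nonnegative because $2cB^2Y>-B^2Y^2\ge-1$. Therefore $\omega''>0$ for KBR$_0$ as well.

The structure of the orbits now follows from Eq.~\eqref{key}. Since $\omega'$ is strictly increasing, $D$ can only rise and then fall, and it is negative at both ends of its range. If timelike orbits exist, they therefore fill a single interval $(Y_1,Y_2)$ bounded by two light rings. Inside it $D$ has one maximum $Y_*$, at which $\omega'$ changes from negative to positive. The function $S$ is strictly increasing, with $S(Y_1)=Y_1^2\omega'(Y_1)<0$ and $S(Y_*)=D(Y_*)>0$. It has exactly one zero $Y_{\rm in}$, and so
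\begin{equation}\label{order}
r_+<r_1<r_{\rm in}<r_*<r_2 .
\end{equation}
\emph{In both families the ISCO $r_{\rm in}$ is unique, every orbit between it and the outer light ring is radially stable, and the shear reverses exactly once, at $r_*$.}

For KBR$_s$, Eq.~\eqref{omegas} gives the same reversal radius for every mass and spin:
\begin{equation}\label{rstar}
r_*=\frac{\sqrt3}{B}.
\end{equation}
With $y=\sqrt{Mr}$, Eq.~\eqref{S} becomes $S=1-(M/r)(1+2Y/y+3Y^2/y^2)$. Writing $\nu=Y_{\rm in}/y_{\rm in}$, we recover the ISCO of Refs.~\cite{BPT,WangT} in the form
\begin{equation}\label{nu}
\frac{r_{\rm in}}M=1+2\nu+3\nu^2,\qquad \frac\alpha M=(1-\nu)\sqrt{1+2\nu+3\nu^2},\qquad 0<\nu<\frac43 .
\end{equation}
The spin decreases with $\nu$, and $\nu=1$ is the non-rotating case.

\subsection{Vertical Stability and Critical Field}\label{sec:vertical}

For KBR$_0$ we need a preliminary bound: if a timelike circular orbit exists, then
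\begin{equation}\label{half}
B^2\mu^2<\tfrac12 .
\end{equation}
Suppose the contrary, and put $v=BY<1$. Then $|c|\le|\alpha|/\sqrt2$ and $Y\le\sqrt2\,\mu v$. The Cauchy--Schwarz inequality gives $Y+2|c|\le M\sqrt{2n}$. Since $M(r-M)\le Mr-\alpha^2=G/n$, it follows that $B^2(r-M)^2\le2v^2/n$. The condition $D>0$ implies $\Delta>Y^2$. Thus
\begin{equation}
B^2\mu^2=B^2(r-M)^2-B^2\Delta<\frac{v^2(1-v^2)}{1+v^2}\le\frac14 ,
\end{equation}
which is a contradiction.

Let $\zeta=\cos^2\theta$. On a circular orbit of either family, Eq.~\eqref{qfull} gives
\begin{equation}\label{vert}
-\partial_\zeta q\big|_{\zeta=0}=\frac{B^2\Delta}{I}+\frac{a^2}{r^2}+\frac{IY}{P_0r^2D}\,V,\qquad V=2Ace+(P_0-P_1)Y .
\end{equation}
It suffices to show that $V>0$. For KBR$_s$ we have $P_0-P_1=A+B^2a^2\ge A$. For KBR$_0$ we have $P_0-P_1=1-2B^2\mu^2>0$ by Eq.~\eqref{half}. If $c\ge0$, then $e>0$ and so $V>0$. If $c<0$, then $e<\delta<1$, and therefore
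\begin{equation}
\begin{aligned}
\text{KBR}_s:&\quad V>A(Y+2\alpha)=A\big(\sqrt{Mr}-|\alpha|\big)>0,\\
\text{KBR}_0:&\quad V>Y+2c-2B^2\mu^2Y=\frac GY-2B^2\mu^2Y>0 .
\end{aligned}
\end{equation}
The last step uses $G\ge2\mu^2n$. \emph{All equatorial timelike circular geodesics of both families are therefore vertically stable.} Together with Eq.~\eqref{order}, this proves for all spins and fields the behavior seen numerically in Ref.~\cite{Azhar}.

We next determine when these orbits exist. For KBR$_s$, the value of $D$ at the unique zero of $S$ is $Y_{\rm in}^2(3/r_{\rm in}^2-B^2)$. By Eq.~\eqref{order}, timelike orbits exist exactly when it is positive, that is, for
\begin{equation}\label{Bc}
B<B_c=\sqrt3/r_{\rm in}.
\end{equation}
This condition is implicit in the ISCO constants of Ref.~\cite{WangT}. For SBR it gives the known bound $\beta<2-\sqrt3$.

For KBR$_0$, we fix a radius that carries a timelike orbit and set $z=1/Y$ and $\kappa=Mr-\alpha^2$. The conditions for a circular and for a timelike orbit read
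\begin{equation}
1+2cz=\kappa(z^2+B^2),\qquad \delta(z^2-B^2)>u^2 .
\end{equation}
Differentiating the first, and using $\kappa z-c=h/n$ and $dc/d(B^2)=-c\mu^2/(2P_0)$, we get
\begin{equation}
\frac{2h}{n}\frac{dz}{d(B^2)}=-\kappa-\frac{cz\mu^2}{P_0}<0 .
\end{equation}
The sign follows from $cz>-1/2$, $P_0>1/2$ and $\kappa\ge2\mu^2$. Lowering $B$ thus preserves the timelike condition, all the way to $B=0$. That condition is also open in $B$. Timelike orbits therefore again exist precisely on an interval $B<B_c$, where $B_c\le1/(\sqrt2\,\mu)$ by Eq.~\eqref{half}.

\subsection{Radiation Properties of the Disk}\label{sec:flux}

For a steady disk with accretion rate $\dot M_0$ and zero torque at the ISCO, the flux from one face is \cite{PT}
\begin{equation}\label{PTf}
F=\frac{\dot M_0\,f}{4\pi C\sqrt{-g}},\qquad f=\frac{-\Omega_{K,r}}{(E-\Omega_KL)^2}\int_{r_{\rm in}}^r(E-\Omega_KL)L_{,r}\,dr .
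\end{equation}
Here $\sqrt{-g}=\sqrt{P_0}\,r\,I^{-3/2}$ refers to the equatorial $(t,r,\phi)$ metric, and $C$ accounts for the period of $\phi$.

Along circular geodesics $dE=\Omega_KdL$ and $E-\Omega_KL=1/\dot t$. Hence
\begin{equation}
f=(\dot\phi\,\dot t_{,r}-\dot t\,\dot\phi_{,r})\int(E\,dL-L\,dE).
\end{equation}
The two factors are determinants, and they transform inversely under a change of Killing basis. We can therefore evaluate $f$ in the basis $(T,\psi)$. Equations~\eqref{orb} and \eqref{key} give
\begin{equation}\label{fJ}
f=\frac{-\omega'}{D\,r'}\,J,\qquad J=\int(\varepsilon\,dx-x\,d\varepsilon)=\int_{Y_{\rm in}}^Y\frac SD\,dY=\int_{Y_{\rm in}}^Y\Big(1-\frac{YD'}{2D}\Big)dY .
\end{equation}
Since $J>0$ on the whole stable branch, $F$ has the sign of $-\omega'$. It is positive for $r_{\rm in}<r<r_*$, zero at both ends, and negative for $r_*<r<r_2$. \emph{A steady Novikov--Thorne disk cannot extend beyond $r_*$}, even though the geodesics there are stable.

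The function $D(Y)$ is rational. At large $Y$ it behaves as $-B^2Y^2$ for KBR$_s$ and as $-B^2P_0Y^2/(1+\alpha^2B^2)$ for KBR$_0$. Let $\hat Y_k$ be its complex zeros and poles, with orders $d_k$ counted as negative for poles. Then $D'/D=\sum_kd_k/(Y-\hat Y_k)$ and $\sum_kd_k=2$. The term linear in $Y$ cancels in Eq.~\eqref{fJ}, and we arrive at
\begin{equation}\label{flux}
F=\frac{\dot M_0\,I^{3/2}}{8\pi C\sqrt{P_0}\,r}\,\frac{\omega'}{D\,r'}\sum_kd_k\hat Y_k\ln\frac{Y-\hat Y_k}{Y_{\rm in}-\hat Y_k}.
\end{equation}
Each logarithm is continued from zero at the ISCO. For KBR$_0$, the points $\hat Y_k$ are read off from
\begin{equation}
D=\frac{(1-B^2Y^2)(Z^2-2M^2nZ+\alpha^2M^2n^2)-M^2n^2Y^2}{Z^2},
\end{equation}
whose numerator is a sextic.

For KBR$_s$, let $w=\sqrt{r/M}$, $\chi=\alpha/M$ and $b=BM$, and let $w_1,\dots,w_5$ be the roots of
\begin{equation}
R(w)=w^3D=w^3-3w+2\chi-b^2w^3(w-\chi)^2 .
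\end{equation}
Equation~\eqref{flux} then reads
\begin{equation}\label{fluxs}
F=\frac{\dot M_0(1+b^2w^4)^{3/2}(3-b^2w^4)}{16\pi CM^2w^4R(w)}
\left[-3\chi\ln\frac w{w_{\rm in}}-\sum_{k=1}^5(w_k-\chi)\ln\frac{w-w_k}{w_{\rm in}-w_k}\right].
\end{equation}
This extends the three-root Kerr formula of Page and Thorne \cite{PT}. The temperature follows from the Stefan--Boltzmann law.

The brightening found numerically in Ref.~\cite{SSS} has a counterpart for every KBR$_s$ spin. At equal $M$, $\alpha$, $r$ and $\dot M_0$, the field leaves $S$ unchanged and lowers $D$, and $C\le1$. Consequently
\begin{equation}
F/F_{\rm Kerr}>(1+B^2r^2)^{3/2}\big(1-\tfrac13B^2r^2\big)\qquad(r_{\rm in}<r<r_*).
\end{equation}
The right-hand side is log-concave in $B^2r^2$. It equals $1$ at $B^2r^2=0$ and exceeds $1$ at $B^2r^2=5/2$. The disk is thus brighter than the Kerr disk at least for $B^2r^2\le5/2$, and it then fades to zero at $B^2r^2=3$.

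\subsection{Disk Efficiency}\label{sec:eff}

For SBR, Eqs.~\eqref{orb} and \eqref{nu} give
\begin{equation}\label{Eisco}
E_{\rm ISCO}^2=\frac89\,\frac{(1-\beta^2)^3}{1-14\beta^2+\beta^4}.
\end{equation}
Its expansion reproduces the series of Ref.~\cite{SSS}. At $\beta=0.1$, however, the exact value is $1-E_{\rm ISCO}=-0.0014$, while the flux is positive throughout $6.06\,m<r<17.3\,m$. The reason is that matter does not enter the disk with $E=1$, and the torque at the outer edge does work.

To define an efficiency that accounts for both effects, consider a disk fed at a radius $r_o\le r_*$. Let $\xi$ be the Killing vector that equals the four-velocity of the gas at $r_o$. We define $\eta(r_o)$ as the $\xi$-energy radiated by the disk per unit accreted rest mass. No choice of coordinates or normalization enters this definition.

The conservation laws underlying Eq.~\eqref{PTf} are \cite{PT}
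\begin{equation}\label{cons}
d(\varepsilon-\dot\psi J)=f\varepsilon\,dr,\qquad d(x-\dot TJ)=fx\,dr .
\end{equation}
We contract them with $\xi$ and integrate. The torque term $J(\xi^T\dot\psi-\xi^\psi\dot T)$ vanishes at both edges, so that
\begin{equation}\label{etao}
\eta(r_o)=\int_{r_{\rm in}}^{r_o}f\,(\xi^T\varepsilon-\xi^\psi x)\,dr=1-\frac{e_{\rm in}-\omega_oY_{\rm in}}{\sqrt{D_{\rm in}D_o}} .
\end{equation}
In the Kerr spacetime this tends to the usual $\eta_{\rm Kerr}=1-E_{\rm ISCO}$ as $r_o\to\infty$. Using Eq.~\eqref{key}, we find
\begin{equation}
\frac{d\eta}{dY_o}=\frac{-\omega_o'\,Y_oY_{\rm in}}{D_{\rm in}^{1/2}D_o^{3/2}}\left(\frac{e_{\rm in}}{Y_{\rm in}}-\frac{e_o}{Y_o}\right).
\end{equation}
The bracket is positive because $(e/Y)'=-S/Y^2<0$. The efficiency therefore grows with $r_o$ up to $r_*$. From now on $\eta$ denotes $\eta(r_*)$, the sharp upper limit for any steady disk in the given spacetime.

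Define the moments $W_k=\int_{Y_{\rm in}}^{Y_*}Y^k\omega''\,dY$. Since $S_{\rm in}=0$ and $\omega_*'=0$, Eqs.~\eqref{S} and \eqref{key} give
\begin{equation}
W_0=\frac{D_{\rm in}}{Y_{\rm in}^2},\qquad W_1=\frac{e_{\rm in}-\omega_*Y_{\rm in}}{Y_{\rm in}},\qquad W_2=D_* .
\end{equation}
In both families, then,
\begin{equation}\label{CS}
\eta=1-\frac{W_1}{\sqrt{W_0W_2}} .
\end{equation}
Because $\omega''>0$, the Cauchy--Schwarz inequality shows that \emph{$\eta>0$ whenever $B<B_c$}.

The bounds $W_1\ge Y_{\rm in}W_0$ and $W_1\ge W_2/Y_*$ also give $\eta\le1-\sqrt{Y_{\rm in}/Y_*}$. As $B\to B_c$, the maximum $D_*=W_2$ tends to zero, since otherwise a timelike orbit would survive at $B_c$. Meanwhile $Y$ stays in a compact range on which $Y^2\omega''$ has a positive lower bound. Hence $Y_*-Y_{\rm in}\to0$, and \emph{$\eta\to0$ at the critical field}.

For KBR$_s$ the moments are elementary. We put
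\begin{equation}
\sigma=\sqrt{r_{\rm in}/r_*}=\sqrt{B/B_c}
\end{equation}
and integrate over $s=\sqrt{r_{\rm in}/r}\in[\sigma,1]$. Then $Y=y_{\rm in}(1-s+\nu s)/s$, and $\omega''dY$ is proportional to $s^3ds$. The integrals $K_k=12\int_\sigma^1s^{3-k}(1-s)^kds$ are
\begin{equation}
K_0=3(1-\sigma^4),\qquad K_1=(1-\sigma)^2(1+2\sigma+3\sigma^2),\qquad K_2=(1-\sigma)^3(1+3\sigma).
\end{equation}
Up to factors that cancel in Eq.~\eqref{CS}, the moments are $K_0$, $K_1+\nu K_0$ and $K_2+2\nu K_1+\nu^2K_0$. Using $K_0K_2-K_1^2=2(1-\sigma)^4(1+4\sigma+\sigma^2)$, we obtain the efficiency for every spin and field:
\begin{equation}\label{eta}
\boxed{\;\frac1{(1-\eta)^2}=1+\frac{2(1-\sigma)^2(1+4\sigma+\sigma^2)}{\big[3\nu(1+\sigma)(1+\sigma^2)+(1-\sigma)(1+2\sigma+3\sigma^2)\big]^2}\;}
\end{equation}
At $\sigma=0$ this returns the Kerr value $(1-\eta)^2=1-2M/(3r_{\rm in})$.

To see how $\eta$ depends on the field, let $\lambda=1+4\sigma+\sigma^2$. The fraction in Eq.~\eqref{eta} equals $2/(3\nu g_1+g_2)^2$, with
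\begin{equation}
g_1=\frac{(1+\sigma)(1+\sigma^2)}{(1-\sigma)\sqrt\lambda},\qquad g_2=\frac{1+2\sigma+3\sigma^2}{\sqrt\lambda}.
\end{equation}
For $0<\sigma<1$,
\begin{equation}
\frac{d\ln g_1}{d\sigma}=\frac2{1-\sigma^2}+\frac{2\sigma}{1+\sigma^2}-\frac{2+\sigma}\lambda>0,\qquad
\frac{d\ln g_2}{d\sigma}=\frac{3\sigma(3+6\sigma+\sigma^2)}{(1+2\sigma+3\sigma^2)\lambda}>0 .
\end{equation}
Thus \emph{for every KBR$_s$ spin, $\eta$ decreases strictly from $\eta_{\rm Kerr}$ to zero as $B$ grows from $0$ to $B_c$}. At fixed $BM$, both $\nu$ and $\sigma$ decrease with $\alpha$, so $\eta$ increases strictly with the spin.

For SBR, setting $\nu=1$ gives
\begin{equation}\label{etaS}
\eta=1-\frac{2\sqrt2}3\,\frac{1+\sigma+\sigma^2}{(1+\sigma)\sqrt{1+\sigma^2}},\qquad \sigma^2=\frac{2\sqrt3\,\beta}{1-\beta^2}.
\end{equation}
Table~\ref{tab} compares this with the earlier estimate.

\begin{table}[h]
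\caption{Outer edge and efficiency of the SBR disk, evaluated from Eqs.~\eqref{rstar}, \eqref{Eisco} and \eqref{etaS}. The third column is the second-order formula of Ref.~\cite{SSS}.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\beta$ & $r_*/m$ & $1-\frac{2\sqrt2}{3}(1+\frac{11}{2}\beta^2)$ & exact $1-E_{\rm ISCO}$ & $\eta$\\ \hline
0 & $\infty$ & 0.0572 & 0.0572 & 0.0572\\
0.01 & 173 & 0.0567 & 0.0567 & 0.0460\\
0.03 & 57.7 & 0.0525 & 0.0525 & 0.0321\\
0.05 & 34.6 & 0.0442 & 0.0438 & 0.0231\\
0.10 & 17.3 & 0.0053 & $-0.0014$ & 0.0101\\ \hline
\end{tabular}
\end{table}

Finally, we derive the weak-field law for both families. We set $M=1$, so that $B=b$, and let $b\to0$ at fixed spin. The ISCO is a simple zero of $S$, which depends smoothly on $b^2$. Its constants therefore differ from the Kerr values by $O(b^2)$.

When $y=Y+\alpha$ is of order $b^{-1/2}$, both families have $u=y^{-2}(1+O(b))$, and Eq.~\eqref{Phi} gives $\omega'=b^2-3y^{-4}+O(b^3)$. The unique zero of $\omega'$ is thus at $y_*^2=(\sqrt3/b)(1+O(b))$. From Eq.~\eqref{orb},
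\begin{equation}
D_*=1-\frac3{y_*^2}-b^2y_*^2+O(b^{3/2})=1-2\sqrt3\,b+O(b^{3/2}),\qquad \omega_*=\frac4{y_*^3}+O(b^2).
\end{equation}
Inserting these into Eq.~\eqref{etao} and restoring $M$, we find
\begin{equation}\label{linear}
\boxed{\;\eta=\eta_{\rm Kerr}-\sqrt3\,(1-\eta_{\rm Kerr})\,BM+O\big((BM)^{3/2}\big)\;}
\end{equation}
The leading shift is linear in the field, although the metric depends only on $B^2$. It comes from the outer edge $r_*\sim1/B$, and so an expansion at the ISCO cannot detect it.

The linear term is not caused by our choice of $\xi$. If energy is measured with $\partial_t$ instead, Eq.~\eqref{cons} gives the luminosity per unit $\dot M_0$ as $\varepsilon_*-\varepsilon_{\rm in}-\dot\psi_*J_*+O(b^2)$. Here $\varepsilon_*=1+b/\sqrt3+O(b^{3/2})$. On the disk, $D\ge D_{\rm in}$ and $0\le-\omega'\le Zu'^2=O(Y^{-4})$, so that $J_*=Y_*+O(1)$ and $\dot\psi_*J_*=4b/\sqrt3+O(b^{3/2})$. The luminosity per unit $\dot M_0$ is then $\eta_{\rm Kerr}-\sqrt3\,b+O(b^{3/2})$, again with a linear deficit.

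\section{Summary and Conclusions}\label{sec:end}

We have obtained an exact description of thin disks around the original and the uncharged KBR BHs, for all subextremal spins and both senses of rotation. The convexity of the orbital frequency, Eqs.~\eqref{omegas} and \eqref{convex}, implies that there is a single band of circular orbits with a unique ISCO and a unique radius of shear reversal. These orbits are vertically stable and exist precisely below a critical field. The disk is confined to the annulus between the ISCO and the reversal radius, and its flux is given by Eq.~\eqref{flux}.

The finite extent of the disk changes its energy budget. The invariant efficiency \eqref{CS} stays positive up to the critical field, and for KBR$_s$ it is the strictly decreasing function \eqref{eta}. In the non-rotating case, Eq.~\eqref{etaS} replaces the quadratic estimate of Ref.~\cite{SSS}. The loss of efficiency is about $20\%$ rather than $0.9\%$ at $\beta=0.01$, and $82\%$ rather than $91\%$ at $\beta=0.1$. The linear law \eqref{linear} holds in both rotating families.

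These results have some limits. For KBR$_0$ we have established the exact formula \eqref{CS}, its positivity and its behavior at both ends of the range of $B$, but we have not proved that it is monotonic in between. As usual for the Novikov--Thorne model, $\eta$ counts all emitted radiation, including photons later captured by the BH. It is also an upper limit, since a disk fed inside $r_*$ is less efficient. We have not treated Lorentz forces on the gas or the observed images. Equation~\eqref{flux} supplies an exact emission profile, with its outer boundary, for future ray tracing in these spacetimes.

\end{document}
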